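\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title[Lipschitz stability with data at the final time]
{A direct proof of the Lipschitz stability for an inverse parabolic
problem with data at the final time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imanuvilov and Yamamoto proved that the zeroth-order coefficient of a
parabolic equation with the homogeneous Neumann condition depends Lipschitz
continuously on the final state and on the trace of the solution on an
arbitrary subboundary, even if the initial value is unknown. Their proof is by
contradiction and compactness. We give a short direct proof. For complex times
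near the final time, the difference of two solutions is bounded by the very
quantity $E$ that has to be estimated. Analytic continuation of the lateral
data then leads to $E\le CD^{1/4}E^{3/4}$, where $D$ is the size of the data,
and this is a Lipschitz estimate.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $T>0$, and let $\Om\subset\R^n$ be a bounded domain of class $C^2$ with
outward unit normal $\nu$. We write
$$
Av=\sum_{j,k=1}^n\pa_j(a_{jk}(x)\pa_kv)-\sum_{j=1}^nb_j(x)\pa_jv,
\qquad
\pa_{\nu_A}v=\sum_{j,k=1}^na_{jk}\nu_j\pa_kv .
$$
The coefficients are real and known, and for some $\kappa\in(0,1)$ and
$\sigma>0$ they satisfy
$$
a_{jk}=a_{kj}\in C^{2+\kappa}(\ov\Om),\quad b_j\in C^\kappa(\ov\Om),\quad
\sum_{j,k=1}^na_{jk}\xi_j\xi_k\ge\sigma|\xi|^2\quad(\xi\in\R^n).
\eqno{(1.1)}
$$
Let $u_{p,a}$ be the solution of
$$
\left\{\begin{array}{ll}
\pa_tu=Au-p(x)u&\mbox{in $(0,T)\times\Om$},\\
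\pa_{\nu_A}u=0&\mbox{on $(0,T)\times\pa\Om$},\\
u(0,\cdot)=a&\mbox{in $\Om$}.
\end{array}\right.
\eqno{(1.2)}
$$
We mean the semigroup solution. By uniqueness, a classical solution
coincides with it.

\medskip\noindent
{\bf Inverse coefficient problem.}
{\it Given a non-empty relatively open set $\Gamma\subset\pa\Om$ and a time
$t_0\in[0,T]$, recover $p$ from $u|_{(0,T)\times\Gamma}$ and $u(t_0,\cdot)$.}

\medskip
What is known varies with the position of $t_0$.
\begin{itemize}
\item
Case $0<t_0<T$: the method of Bukhgeim and Klibanov \cite{BK} applies.
Combined with a global Carleman estimate, it gives Lipschitz stability
(Imanuvilov and Yamamoto \cite{IY98}).
\item
Case $t_0=0$: uniqueness holds under additional assumptions. See Klibanov
\cite{K92} and Imanuvilov and Yamamoto \cite{IY,IY23}. We do not treat this
case.
\item
Case $t_0=T$: the Carleman weight vanishes at $t=T$, and the argument of
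\cite{IY98} would need lateral data after the observation has ended.
Lipschitz stability was nevertheless proved in \cite[Theorem 1]{IY}, by a
compactness-uniqueness argument.
\end{itemize}

Our purpose is a simpler proof of the last result. The later works known to us
need other data or hypotheses. Klibanov \cite{K23} avoids compactness, but uses
the solution at both $t=0$ and $t=T$ and, for Lipschitz stability, Cauchy data
on the whole boundary. A further estimate of Imanuvilov and Yamamoto, described
in \cite[Section 1.1]{LL}, also uses both the initial and the final state.
Cristofol and Kawano \cite{CK} assume that $p$ is known in a subdomain, and
argue by compactness-uniqueness.

For fixed $M,\delta_0>0$ and $\gamma_1,\gamma_2\in(0,1)$, the admissible sets
of \cite{IY} are
\begin{align*}
\cP&=\{p\in C^{\gamma_1}(\ov\Om);\ \|p\|_{C^{\gamma_1}(\ov\Om)}\le M\},\\
\cA&=\{a\in C^{2+\gamma_2}(\ov\Om);\ \|a\|_{C^{2+\gamma_2}(\ov\Om)}\le M,\
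a\ge\delta_0,\ \pa_{\nu_A}a|_{\pa\Om}=0\}.
\end{align*}

\medskip\noindent
{\bf Theorem 1.}
{\it Let $\Gamma\subset\pa\Om$ be non-empty and relatively open, and let
$0\le\gamma<\gamma_1$. There is a constant $C>0$ such that, for all
$(p,a),(q,b)\in\cP\times\cA$, the difference $z=u_{p,a}-u_{q,b}$ satisfies
$$
\|p-q\|_{H^\gamma(\Om)}\le C\bigl(\|Az(T)\|_{H^\gamma(\Om)}
+\|z(T)\|_{H^2(\Om)}+\|z\|_{H^1((0,T)\times\Gamma)}\bigr).
\eqno{(1.3)}
$$
Hence, if $A:H^{2+\gamma}(\Om)\to H^\gamma(\Om)$ is bounded, as it is for
$\gamma<\kappa$, then
$$
\|p-q\|_{H^\gamma(\Om)}\le C\bigl(\|z(T)\|_{H^{2+\gamma}(\Om)}
+\|z\|_{H^1((0,T)\times\Gamma)}\bigr).
\eqno{(1.4)}
$$}

Theorem 1 of \cite{IY} is (1.4) for $0<\gamma<\min\{\gamma_1,\gamma_2\}$.
The boundedness of $A$ is a tacit assumption there, used at the end of the
Fourth Step of the proof. It cannot be omitted: we show in 3.3 below that
(1.4) is false in general when $\kappa\le\gamma$.

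The tools of our proof are classical. Continuing lateral data analytically in
time is an old way to prove uniqueness (see \cite{K92} and
\cite[Section 2.4]{K23}). It is also remarked in \cite{IY} that the three
circle theorem, with a priori bounds, gives H\"older stability for $t_0=T$.
What we add is that the a priori bound can be replaced by
$\|p-q\|_{L^2(\Om)}$ plus the size of the data. The H\"older inequality then
becomes homogeneous, and a division turns it into a Lipschitz estimate.
Related devices are familiar in control theory. Spectral inequalities are
derived from interpolation inequalities by such a division \cite{LZ}, and time
analyticity is combined with observability in \cite{AEWZ,WZ}.

Section 2 contains the proof. Apart from textbook facts, it quotes two results:
the generation of analytic semigroups by $A$, and the Carleman estimate of
Fursikov and Imanuvilov. Section 3 consists of remarks.

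\section{Proof of Theorem 1}

We write $\|\cdot\|$ for the norm of $L^2(\Om)$, $y(t)$ for $y(t,\cdot)$, and
$P=\pa_t-A+p$. Constants never depend on $p,q\in\cP$ or $a,b\in\cA$. With
$f=q-p$ and $R=u_{q,b}$, we have
$$
Pz=fR,\qquad \pa_{\nu_A}z=0 .
\eqno{(2.1)}
$$
Put
$$
D=\|z(T)\|_{H^2(\Om)}+\|z\|_{H^1((0,T)\times\Gamma)},\qquad E=\|f\|+D .
$$
We may assume $D<\infty$. The First Step collects the tools. The other three
steps show that
\begin{enumerate}
\item[(i)] $z$ is bounded by $CE$ for complex times near $T$;
\item[(ii)] hence the lateral data on both sides of $T$ are bounded by
$CD^{1/4}E^{3/4}$;
\item[(iii)] hence $E\le CD^{1/4}E^{3/4}$, which gives the theorem.
\end{enumerate}

\medskip\noindent
{\bf First Step.}
For $1<r<\infty$, the operator $A$ with domain
$\{v\in W^{2,r}(\Om);\ \pa_{\nu_A}v=0\}$ generates an analytic semigroup in
$L^r(\Om)$, and on this domain
$$
\|v\|_{W^{2,r}(\Om)}\le C(\|Av\|_{L^r(\Om)}+\|v\|_{L^r(\Om)})
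\eqno{(2.2)}
$$
(Lunardi \cite[Section 3.1.1]{Lu}). We need the following standard
consequences.

\medskip\noindent
{\bf Lemma 2.1.}
{\it There is a sector $S=\{\zeta\in\C\setminus\{0\};\ |\arg\zeta|<\theta\}$,
$0<\theta<\pi/2$, such that for all $(p,a)\in\cP\times\cA$:
\begin{enumerate}
\item[(a)] $e^{\zeta(A-p)}$ is holomorphic in $S$, and its operator norm in
$L^2(\Om)$ is at most $Ce^{C|\zeta|}$;
\item[(b)] $u_{p,a}(\zeta)=e^{\zeta(A-p)}a$ is holomorphic in $S$ with values
in $H^2(\Om)\cap C^1(\ov\Om)$, and $u_{p,a}$, $\pa_tu_{p,a}$ are bounded in
this space by a constant $C_K$ on each compact set $K\subset S$;
\item[(c)] $u_{p,a}(t)\ge\delta_0e^{-Mt}$ on $\ov\Om$ for $t>0$.
\end{enumerate}}

\noindent{\bf Proof.}
Choose $S$ and $C_0$ so that, for $r=2$ and $r=n+1$, the semigroup
$e^{\zeta A}$ in $L^r(\Om)$ is holomorphic in $S$ with norm at most
$C_0e^{C_0|\zeta|}$. Since $|p|\le M$, the $k$-th term of the perturbation
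(Dyson--Phillips) series for $e^{\zeta(A-p)}$ has norm at most
$C_0e^{C_0|\zeta|}(C_0M|\zeta|)^k/k!$. This gives (a), and the same statement
in $L^{n+1}(\Om)$.

Thus $u=u_{p,a}$ is holomorphic with values in $L^{n+1}(\Om)$, with uniform
bounds on compact subsets of $S$. By Cauchy's inequality, so is
$Au=\pa_tu+pu$. Now (b) follows from (2.2), the embedding
$W^{2,n+1}(\Om)\subset H^2(\Om)\cap C^1(\ov\Om)$ and Cauchy's inequality.

Part (c) is the comparison principle. Indeed, $m=\delta_0e^{-Mt}-u$ satisfies
$Pm\le0$, $\pa_{\nu_A}m=0$ and $m(0)\le0$. Testing with the positive part $m^+$
gives $\frac{d}{dt}\|m^+\|^2\le C\|m^+\|^2$, so $m^+=0$.
$\blacksquare$

\medskip
Next we state the Carleman estimate with boundary observation.

\medskip\noindent
{\bf Lemma 2.2 (\cite{FI}; see also \cite{IY98}).}
{\it Let $h>0$, $I=(-h,h)$ and $\ell(t)=h^2/(h^2-t^2)$. There are a function
$d\in C^2(\ov\Om)$, positive on $\ov\Om$, and constants $s_0\ge1$, $C>0$ such
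that
\begin{align*}
&\int_{I\times\Om}\Bigl(\frac{1}{s\ell}|\pa_ty|^2+(s\ell)^3|y|^2\Bigr)
e^{-2s\ell d}\,dxdt
\le C\int_{I\times\Om}|\pa_ty-Ay|^2e^{-2s\ell d}\,dxdt\\
&\qquad\qquad
+C\int_{I\times\Gamma}(s\ell)^3\bigl(|y|^2+|\pa_ty|^2+|\nabla y|^2\bigr)
e^{-2s\ell d}\,d\Sigma
\end{align*}
for all $s\ge s_0$ and all $y\in C^1(\ov I;H^2(\Om))$ with $\pa_{\nu_A}y=0$ on
$I\times\pa\Om$.}

\medskip
In the usual notation,
$d=h^{-2}(e^{2\lambda\|\psi\|_{C(\ov\Om)}}-e^{\lambda\psi})$ with $\lambda$
large and fixed. We have dropped the spatial derivatives on the left and
enlarged the boundary weights on the right.

We use Lemma 2.2 only through the following consequence. There are constants
$s_1$ and $C$ such that, for every interval $I=(t_0-h,t_0+h)$, every real
$y\in C^1(\ov I;H^2(\Om))$ with $\pa_{\nu_A}y=0$, and every $s\ge s_1$,
$$
s\|e^{-sd}y(t_0)\|^2\le C\int_I\|e^{-sd}Py(t)\|^2dt
+C\|y\|^2_{H^1(I\times\Gamma)} .
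\eqno{(2.3)}
$$

\noindent{\bf Proof of (2.3).}
By translation, let $t_0=0$. Since $|p|\le M$ and $\ell\ge1$, Lemma 2.2 holds
for large $s$ with $P$ in place of $\pa_t-A$. From $|\ell'|\le2\ell^2/h$ we get
$$
s\,\pa_t\bigl(y^2e^{-2s\ell d}\bigr)
=\bigl(2sy\,\pa_ty-2s^2\ell'd\,y^2\bigr)e^{-2s\ell d}
\le C\Bigl(\frac1{s\ell}|\pa_ty|^2+(s\ell)^3y^2\Bigr)e^{-2s\ell d}.
$$
Integrate over $(-h,0)\times\Om$. The weight vanishes at $t=-h$ and
$\ell(0)=1$, so the left side gives $s\|e^{-sd}y(0)\|^2$. Estimate the right
side by Lemma 2.2. In the interior term, use $e^{-2s\ell d}\le e^{-2sd}$. In the
boundary term, $(s\ell)^3e^{-2s\ell d}\le C$ because $\min d>0$. Moreover, the
conormal is transversal to $\pa\Om$ and $\pa_{\nu_A}y=0$, so the tangential
gradient of $y$ controls $|\nabla y|$ on $\Gamma$.
$\blacksquare$

\medskip
The last tool is a form of the classical two constants theorem.

\medskip\noindent
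{\bf Lemma 2.3.}
{\it Let $G$ be holomorphic near the closed unit disc, with values in a Banach
space. Suppose that $\|G\|\le L$ on the disc and $\|G\|\le\ep$ on $[-1,0]$,
where $0\le\ep\le L$. Then $\|G(\zeta)\|\le\ep^{1/4}L^{3/4}$ for
$|\zeta|\le1/4$.}

\medskip\noindent{\bf Proof.}
If $\ep=0$, then $G\equiv0$. Otherwise consider
$$
F(w)=(L/\ep)^{(1-w)^2}G(w^2)
$$
on the triangle with vertices $1,i,-i$. On the two sides through $1$ we have
$\mathrm{Re}\,(1-w)^2=0$. On the third side, $\mathrm{Re}\,(1-w)^2\le1$ and
$w^2\in[-1,0]$. Hence $\|F\|\le L$ on the boundary and, by the maximum
principle, in the triangle. If $|\zeta|\le1/4$, then $\zeta=w^2$ with
$w=\xi+i\eta$, $\xi\ge0$ and $|w|\le1/2$. This $w$ lies in the triangle, and
$$
\mathrm{Re}\,(1-w)^2=(1-\xi)^2-\eta^2\ge(1-\xi)^2+\xi^2-\tfrac14\ge\tfrac14 .
$$
Therefore $(L/\ep)^{1/4}\|G(\zeta)\|\le L$.
$\blacksquare$

\medskip\noindent
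{\bf Second Step.}
By Lemma 2.1, $z$ and $R$ are holomorphic in $S$ and satisfy (2.1) there.
Fix $h>0$ so small that the disc $B=\{\zeta\in\C;\ |\zeta-T|\le10h\}$ lies in
the shifted sector $\frac T2+S$. In particular, $10h<T/2$. We claim that
$$
\|z(\zeta)\|_{H^2(\Om)}+\|\pa_tz(\zeta)\|_{H^2(\Om)}\le CE,\qquad\zeta\in B.
\eqno{(2.4)}
$$

Apply (2.3) with $y=z$, $t_0=T/2$ and $s=s_1$. Here $\ov I\subset(0,T)$, and
$|Pz|=|fR|\le C|f|$ on $I\times\Om$. Hence
$$
\|z(T/2)\|\le CE .
$$
For $\zeta\in S$, Duhamel's formula reads
$$
z(\tfrac T2+\zeta)=e^{\zeta(A-p)}z(\tfrac T2)
+\zeta\int_0^1e^{(1-\eta)\zeta(A-p)}\bigl[fR(\tfrac T2+\eta\zeta)\bigr]\,d\eta .
$$
By Lemma 2.1 (a) and (b), it gives $\|z\|\le C_KE$ on every compact set
$K\subset\frac T2+S$. A bound of the same form follows for $\|\pa_tz\|$ by
Cauchy's inequality, and then for $\|z\|_{H^2(\Om)}$ by (2.2), since
$Az=\pa_tz+pz-fR$. Cauchy's inequality in $H^2(\Om)$ now yields (2.4).

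\medskip\noindent
{\bf Third Step.}
We claim that
$$
\|\pa_tz\|_{H^1((T-h,T+h)\times\Gamma)}\le CD^{1/4}E^{3/4}.
\eqno{(2.5)}
$$

Let $J=(T-2h,T)$, and shift this window by a complex time:
$$
G(\zeta)(t,x)=z(t+8h\zeta,x),\qquad(t,x)\in J\times\Gamma .
$$
For $|\zeta|\le1$ and $t\in\ov J$ we have $t+8h\zeta\in B$. The trace map
$C^1(\ov J;H^2(\Om))\to H^1(J\times\Gamma)$ is bounded. So $G$ is holomorphic
near the closed unit disc with values in $H^1(J\times\Gamma)$, and by (2.4) its
norm on the disc is at most $CE$, where we take $C\ge1$. For $\zeta\in[-1,0]$
the shifted window lies in $(0,T)$, so the norm of $G(\zeta)$ is at most $D$.

By Lemma 2.3, the norm of $G(\zeta)$ is at most $CD^{1/4}E^{3/4}$ for
$|\zeta|\le1/4$. By Cauchy's inequality, the same is true of $G'(1/8)$. Since
$G'(1/8)(t,x)=8h\,\pa_tz(t+h,x)$, this is (2.5).

\medskip\noindent
{\bf Fourth Step.}
Now $T$ is an interior point of an interval on which the lateral data are
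controlled, and we can argue as in \cite{BK,IY98}. At $t=T$, equation (2.1)
gives
$$
f=\frac{\pa_tz(T)-Az(T)+pz(T)}{R(T)},\qquad R(T)\ge\delta_0e^{-MT}.
\eqno{(2.6)}
$$
Apply (2.3) with $y=\pa_tz$ and $t_0=T$, noting that
$|Py|=|f\pa_tR|\le C|f|$. Together with (2.5) and (2.6), this gives
\begin{align*}
s\|e^{-sd}f\|^2&\le Cs\|e^{-sd}\pa_tz(T)\|^2+CsD^2\\
&\le C\|e^{-sd}f\|^2+CD^{1/2}E^{3/2}+CsD^2
\end{align*}
for all $s\ge s_1$, with $C$ independent of $s$. Fix $s$ so large that
$C\|e^{-sd}f\|^2$ is absorbed by the left side. The weight is then bounded
below by a positive constant, so $\|f\|\le C(D^{1/4}E^{3/4}+D)$. As $D\le E$,
we arrive at
$$
E=\|f\|+D\le CD^{1/4}E^{3/4}.
$$
Since $E$ is finite, it follows that
$$
E\le CD .
\eqno{(2.7)}
$$
This proves the theorem for $\gamma=0$.

For $\gamma>0$ we return to (2.6). Recall that
$$
\|gv\|_{H^\gamma(\Om)}\le C\|g\|_{C^\beta(\ov\Om)}\|v\|_{H^\gamma(\Om)},
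\qquad0<\gamma<\beta<1 .
\eqno{(2.8)}
$$
To see this, insert
$$
|(gv)(x)-(gv)(x')|\le\|g\|_{C^\beta(\ov\Om)}
\bigl(|v(x)-v(x')|+|x-x'|^\beta|v(x')|\bigr)
$$
into the double integral defining the $H^\gamma$-seminorm, and use the local
integrability of $|x|^{2\beta-2\gamma-n}$.

By Lemma 2.1 (b) and (c), $1/R(T)$ is uniformly bounded in
$C^{\gamma_1}(\ov\Om)$, and so is $p$ by assumption. By (2.4) and (2.7),
$\|\pa_tz(T)\|_{H^2(\Om)}\le CD$. Therefore (2.6) and (2.8) give
$$
\|f\|_{H^\gamma(\Om)}\le C\bigl(\|Az(T)\|_{H^\gamma(\Om)}+D\bigr),
$$
which is (1.3). Finally, in non-divergence form all the coefficients of $A$
belong to $C^\kappa(\ov\Om)$. So (2.8) shows that
$A:H^{2+\gamma}(\Om)\to H^\gamma(\Om)$ is bounded for $\gamma<\kappa$, and
Theorem 1 is proved.
$\blacksquare$

\section{Concluding remarks}

\noindent{\bf 3.1.}
The proof in \cite{IY} first uses a chain of energy estimates to obtain (1.4)
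with the extra term $\|p-q\|$ on the right. To remove this term, it takes a
normalized sequence violating (1.4) and passes to the limit in the
coefficients, the solutions and their traces. It then extends the domain and
the operator across $\Gamma$, applies an analyticity theorem to an auxiliary
problem in the larger domain, and invokes the uniqueness theorem of
\cite{IY98}.

Here the energy estimates, the limiting procedure and the extension are not
needed. The theorem of \cite{IY98} is not quoted either, since the part of its
argument that we use is written out in (2.3) and the Fourth Step. The constant
in (1.4) can be computed from those in the Carleman estimate and in the
standard semigroup, elliptic and Sobolev estimates.

\medskip\noindent{\bf 3.2.}
The compactness argument needs $\gamma>0$, so that $H^\gamma(\Om)$ embeds
compactly in $L^2(\Om)$. The direct proof includes $\gamma=0$, and in that case
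it uses nothing about the admissible sets beyond
$$
|p|,|q|\le M,\qquad\delta_0\le a,b\le M .
$$
No smoothness of $a,b$ is used for $\gamma>0$ either. By Lemma 2.1 we may
therefore take any $T_1\in(0,T)$ as the initial time. Thus Theorem 1 remains
true with lateral data on $(T_1,T)\times\Gamma$ only, with $C$ depending on
$T_1$.

\medskip\noindent{\bf 3.3.}
We show that (1.1) does not imply (1.4) when $\kappa\le\gamma$. Let
$\delta_0<1<M$. Take disjoint balls $B_m$, $m\ge1$, with closures in $\Om$,
such that each compact subset of $\Om$ meets only finitely many of them. Take
$\phi_m\in C_0^\infty(\Om)$ equal to $x_1$ on $B_m$.

For a cut-off function $\chi\in C_0^\infty(B_m)$ equal to $1$ on a smaller
ball, the Weierstrass sums $\chi(x)\sum_{k=1}^N2^{-k\kappa}\sin(2^kx_1)$ are
bounded in $C^\kappa$ and unbounded in $H^\gamma(B_m)$ as $N\to\infty$. Hence
there are $g_m\in C_0^\infty(B_m)$ with
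$$
\|g_m\|_{C^\kappa(\ov\Om)}\le2^{-m},\qquad
\|g_m\|_{H^\gamma(B_m)}\ge m\|\phi_m\|_{H^{2+\gamma}(\Om)} .
$$
Put $b_1=\sum_mg_m\in C^\kappa(\ov\Om)\cap C^\infty(\Om)$ and
$A=\Delta-b_1\pa_1$. For fixed $m$ and small $\ep>0$, the pairs
$$
(q,b)=(0,1),\qquad
(p,a)=\Bigl(\frac{\ep A\phi_m}{1+\ep\phi_m},\,1+\ep\phi_m\Bigr)
$$
belong to $\cP\times\cA$, and both solutions are stationary. Thus
$z=\ep\phi_m$, which vanishes near $\pa\Om$. If (1.4) held, then dividing by
$\ep$ and letting $\ep\to0$ would give
$\|A\phi_m\|_{H^\gamma(\Om)}\le C\|\phi_m\|_{H^{2+\gamma}(\Om)}$. Since
$A\phi_m=-g_m$ on $B_m$, this would force $m\le C$ for every $m$.

\end{document}
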